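\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\db}{\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wt}[1]{\widetilde{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{\bfseries Magic angles and Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which sets of magic angles can occur in the chiral model of
twisted bilayer graphene. When the tunnelling potential is supported in
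one of the two triangles of the moir\'e cell, we identify the magic
angles with the singular values of a Hankel operator and of its shift,
and we solve the inverse problem completely. It follows that a non-zero
smooth potential with all the symmetries of the model can have no magic
angle, any finite symmetric set of non-zero real ones, or an arbitrarily
sparse infinite set. We also prove that every multiplicity not divisible
by three occurs for a trigonometric polynomial.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:}
\textit{Primary} 35P05, \textit{Secondary} 47B35, 81Q10.
\end{abstract}

\tableofcontents

\section{Introduction}

In 2011, Bistritzer and MacDonald (\cite{BM}) predicted that two sheets
of graphene develop nearly flat bands when they are twisted by certain
``magic angles''. Tarnopolsky, Kruchkov and Vishwanath (\cite{TKV}) then
found that these bands are exactly flat in the chiral limit of the model.
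In this limit the magic angles are the eigenvalues of a compact operator
built from the tunnelling potential (\cite{BEWZ}). That operator is far
from normal, and so even the existence of a magic angle is a non-trivial
matter.

This paper answers two questions about general potentials: whether magic
angles must exist, in any guaranteed quantity, and which multiplicities
they can have.

We begin with the model, in the coordinates of \cite{Zw}. Put
$\omega:=e^{2\pi i/3}$, $\Lambda:=\bZ\oplus\omega\bZ$ and
\[
 \chi(a+b\omega):=\bar\omega^{\,a+b}
 =\exp\Bigl(\frac{4\pi i}{3}\,\mathrm{Re}\,(a+b\omega)\Bigr)
 \qquad(a,b\in\bZ).
\]
By a \textit{potential} we mean a function $U\in L^2_{\loc}(\bC)$ such
that
\begin{equation}\label{eq:sym}
 U(z+\gamma)=\chi(\gamma)U(z)\quad(\gamma\in\Lambda),\qquad
 U(\omega z)=\omega U(z),\qquad
 \overline{U(\bar z)}=-U(-z).
\end{equation}
The standard example is the Bistritzer--MacDonald potential
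\[
 U_{\mathrm{BM}}(z):=-\frac{4\pi i}{3}\sum_{\ell=0}^{2}\omega^{\ell}
 \exp\Bigl(\frac{4\pi i}{3}\,\mathrm{Re}\,(z\bar\omega^{\ell})\Bigr).
\]
With $\db:=\partial/\partial\bar z$, the chiral Hamiltonian is
\[
 H(\alpha):=\begin{pmatrix}0&D(\alpha)^*\\ D(\alpha)&0\end{pmatrix},
 \qquad
 D(\alpha):=\begin{pmatrix}-2i\db&\alpha U(z)\\
 \alpha U(-z)&-2i\db\end{pmatrix},
\]
where $1/\alpha$ is proportional to the twisting angle. Let
$\cW:=\bigcap_{p<2}W^{1,p}_{\loc}(\bC)$. For $\alpha\in\bC$, we denote by
$m_U(\alpha)$ the dimension of the space of $(u_1,u_2)\in\cW^2$ with
\begin{equation}\label{eq:ker}
 D(\alpha)\begin{pmatrix}u_1\\u_2\end{pmatrix}=0,\qquad
 u_1(z+\gamma)=\overline{\chi(\gamma)}u_1(z),\qquad
 u_2(z+\gamma)=\chi(\gamma)u_2(z),
\end{equation}
and we put
\[
 \cA(U):=\{\alpha\in\bC\,|\,m_U(\alpha)>0\},\qquad
 n_U(R):=\sum_{|\alpha|\le R}m_U(\alpha).
\]
The potential is usually taken to be smooth. Then the solutions of
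\eqref{eq:ker} are smooth, $\cA(U)$ is the set of \textit{magic
parameters}, at which $H(\alpha)$ has a flat band at energy zero, and the
number of these bands is $2m_U(\alpha)$ (\cite{BEWZ},
\cite[Theorem~1]{BHZ2}). We allow $L^2$ potentials because they form the
natural class for the inverse problem.

For $U_{\mathrm{BM}}$, a real magic parameter was shown to exist by
Watson and Luskin (\cite{WL}). Becker, Embree, Wittsten and Zworski
(\cite{BEWZ}) proved $\cA(U_{\mathrm{BM}})\ne\emptyset$ by a trace
formula, which Zeng (\cite{Ze}) has extended to other potentials. Becker,
Humbert and Zworski (\cite{BHZ1}) showed that $\cA(U_{\mathrm{BM}})$ is
infinite. Their argument also covers a class of trigonometric polynomials
with algebraic coefficients, provided that $\cA(U)$ is not empty. For a
general smooth potential, the number of magic parameters with
$|\alpha|\le R$ is $O(R^2)$. Lower bounds, and the asymptotic behaviour
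of the real magic parameters, are among the open problems in Zworski's
survey (\cite[Open Problems~11 and~1]{Zw}).

As for multiplicities, it is proved in \cite{BHZ2} that
$U_{\mathrm{BM}}$ has infinitely many magic parameters which are not
simple, and that $m_U(\alpha)\le2$ generically in a class of potentials
with fewer symmetries. The same paper asks whether multiplicities always
occur, and how common higher ones are. The known restriction is
\begin{equation}\label{eq:mod3}
 m_U(\alpha)\not\equiv0\pmod 3\qquad(\alpha\in\cA(U)),
\end{equation}
due to Iugov and Nekrasov (\cite{IN}); see also \cite[Theorem~2]{BHZ2}.

Let $T$ be the open equilateral triangle with vertices $0$, $1+\omega$,
$\omega$. Its centre is $z_S:=i/\sqrt3$. The sets
\[
 T_+:=T+\Lambda,\qquad T_-:=-T_+
\]
fill the plane up to the edges. We call a potential \textit{triangular}
if it vanishes on $T_+$. (The triangles of $T_+$ are centred at zeros of
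$U_{\mathrm{BM}}$, and those of $T_-$ at the maxima of
$|U_{\mathrm{BM}}|$.)

A finite or infinite sequence $(\alpha_r,m_r)_{r\ge1}$, with
$0<\alpha_1<\alpha_2<\cdots$ and positive integers $m_r$, is said to be
\textit{admissible} if
\[
 m_r\equiv\begin{cases}1\pmod 3&(r\text{ odd}),\\
 2\pmod 3&(r\text{ even}),\end{cases}
 \qquad\text{and}\qquad \sum_r\frac{m_r}{\alpha_r^2}<\infty .
\]
The empty sequence is admissible. We say that $U$ \textit{realizes} the
sequence if $\cA(U)=\{\pm\alpha_r\}_{r\ge1}$ and
$m_U(\pm\alpha_r)=m_r$ for all $r$. In particular, $U$ then has no
non-real magic parameter. Our results are as follows.

\begin{thm}\label{thm:main}
$(\mathrm{i})$ Every finite admissible sequence is realized by a non-zero
smooth potential. Thus every finite subset of $\bR\setminus\{0\}$ which
is symmetric about $0$, the empty set included, equals $\cA(U)$ for some
smooth $U\ne0$.

$(\mathrm{ii})$ Every triangular potential realizes an admissible
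sequence, and every admissible sequence is realized by a triangular
potential. Among the triangular potentials realizing a given sequence,
\begin{equation}\label{eq:min}
 \min\int_{\bC/\Lambda}|U|^2=4\pi\sum_r\frac{m_r}{\alpha_r^2}.
\end{equation}

$(\mathrm{iii})$ Let $b(R)\ge0$ be any function tending to $\infty$ as
$R\to\infty$. There is a smooth potential $U$ such that $\cA(U)$ is
infinite and $n_U(R)\le b(R)$ for all $R>0$.

$(\mathrm{iv})$ Let $m$ be a positive integer not divisible by $3$. There
are a potential $U$ which is a trigonometric polynomial and a number
$\alpha>0$ such that $m_U(\alpha)=m$.
\end{thm}

By (i) and (iii), no lower bound for the number of magic angles holds for
all non-zero smooth potentials, and no rate of growth holds for all those
with infinitely many. By (i) with the single term $(\alpha_1,1)$,
multiple magic angles need not accompany simple ones. By (ii), the
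positive magic parameters of an $L^2$ potential can form any increasing
sequence with $\sum\alpha_r^{-2}<\infty$, for instance an exact
arithmetic progression with any spacing. Finally, (iv) shows that
\eqref{eq:mod3} is the only restriction on the value of a multiplicity.

We emphasize that the theorem concerns the freedom left by the symmetries
\eqref{eq:sym}. It says nothing about the problems of \cite{Zw} for the
particular potential $U_{\mathrm{BM}}$, and we do not decide whether a
non-zero trigonometric polynomial can have no magic angle. The examples
with $\cA(U)=\emptyset$ may be compared with Christiansen's complex
potentials without resonances (\cite{C}). For a construction of
potentials with flat bands outside the chiral limit, see \cite{HS}.

The paper is arranged in the following way. In Section~\ref{sec:tri} we
attach to a triangular potential a holomorphic function $f$ on the unit
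disc, which we call its symbol. In Section~\ref{sec:mult} we express
$m_U(\alpha)$ in terms of the Hankel matrices $(f_{n+k})$ and
$(f_{n+k+1})$ (Theorem~\ref{thm:mult}). This is the main step. The
inverse spectral problem for exactly this pair of matrices was solved by
G\'erard and Grellier (\cite{GG}) in their work on the cubic Szeg\H{o}
equation. In Section~\ref{sec:sets} we deduce (i) and (ii) from their
theorem and prove (iii). Section~\ref{sec:trig} contains the perturbation
argument which gives (iv).

Throughout, $\bD$ is the unit disc, $H^q$ is the Hardy space on $\bD$ and
$H^{\infty-}:=\bigcap_{q<\infty}H^q$. For a function $u$ on $\bC$ we
write
\[
 \check u(z):=u(-z),\qquad u^\sharp(z):=\overline{u(-\bar z)} .
\]
Then $\db\check u=-(\db u)\check{\ }$ and
$\db u^\sharp=-(\db u)^\sharp$, and the last condition in \eqref{eq:sym}
reads $U^\sharp=-U$. By the Sobolev embedding, $\cW$ is an algebra
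contained in $L^q_{\loc}$ for every $q<\infty$.

\section{Triangular potentials}\label{sec:tri}

\subsection{The conformal map $\vp$}

Let $\vp:T\to\bD$ be the conformal map with $\vp(z_S)=0$ which sends the
vertex $0$ to $1$. Six triangles meet at each point of $\Lambda$, so
Schwarz reflection in the edges extends $\vp$ to a meromorphic function
on $\bC$. We have $|\vp|<1$ on $T_+$, $|\vp|>1$ on $T_-$ and $|\vp|=1$ on
the edges. The zeros of $\vp$ are $z_S+\Lambda$, its poles are
$-z_S+\Lambda$, and all of them are simple. The derivative $\vp'$
vanishes only on $\Lambda$, where it has double zeros. We always write
\[
 \zeta:=\vp^3 .
\]

\begin{lem}\label{lem:phi}
For $\gamma\in\Lambda$, we have
\[
 \vp(z+\gamma)=\chi(\gamma)\vp(z),\qquad \vp(\omega z)=\vp(z),\qquad
 \vp^\sharp=\vp,\qquad \check\vp=1/\vp .
\]
Moreover, a meromorphic function on $T_+$ or on $T_-$ which is invariant
under $\Lambda$ and under $z\mapsto\omega z$ is a meromorphic function of
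$\zeta$.
\end{lem}

\begin{proof}
A reflection in an edge changes $\vp$ into $1/\bar\vp$. The rotation
$z\mapsto\omega z$ is a product of two such reflections, so it preserves
$\vp$. The rotation of $T$ about its centre is
$z\mapsto\omega z+1+\omega$. By the uniqueness of the Riemann map,
\begin{equation}\label{eq:rot}
 \vp(\omega z+1+\omega)=\omega\vp(z)
\end{equation}
and $\vp^\sharp=\vp$. Hence translation by $1+\omega$ multiplies $\vp$ by
$\omega$, and so does translation by $\omega(1+\omega)=-1$. These two
vectors generate $\Lambda$, and $\chi(1+\omega)=\chi(-1)=\omega$. This
proves the first identity. The last one follows by combining
$\vp^\sharp=\vp$ with the reflection in the real axis. By \eqref{eq:rot},
an invariant function on $T_+$ is a function of $\vp$ unchanged by
$\vp\mapsto\omega\vp$, that is, a function of $\zeta$. The case of $T_-$
follows from $z\mapsto-z$.
\end{proof}

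We shall use the three meromorphic functions
\[
 M_0:=\vp^2,\qquad M_1:=\frac{1-\vp^3}{\vp'},\qquad M_2:=\vp\vp' .
\]

\begin{lem}\label{lem:M}
Let $j\in\{0,1,2\}$.

$(\mathrm{i})$ We have $M_j(z+\gamma)=\overline{\chi(\gamma)}M_j(z)$ and
$M_j(\omega z)=\omega^jM_j(z)$. Further,
\begin{equation}\label{eq:ratio}
 \frac{\vp\check M_j}{M_j}=
 \begin{cases}-1&(j=1),\\ \zeta^{-1}&(j=0,2).\end{cases}
\end{equation}

$(\mathrm{ii})$ The function $M_j$ is holomorphic near
$\overline{T_+}$, and $M_j/\zeta$ is holomorphic near $\overline{T_-}$.
On the respective closed sets, they vanish to order $j$ at the vertices,
to order less than $3$ at the centres, and nowhere else.
\end{lem}

\begin{proof}
Lemma~\ref{lem:phi} gives $\vp'(z+\gamma)=\chi(\gamma)\vp'(z)$,
$\vp'(\omega z)=\bar\omega\vp'(z)$ and $\vp'(-z)=\vp'(z)/\vp(z)^2$, from
which (i) follows. The function $1-\zeta$ vanishes only on $\Lambda$,
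where it has triple zeros. So the orders of $M_0,M_1,M_2$ are $0,1,2$ at
the origin, $2,0,1$ at $z_S$, and $-2,-1,-3$ at $-z_S$. This gives (ii).
\end{proof}

\subsection{The symbol of a triangular potential}

Let $U$ be a potential. Since $\chi$ is non-trivial, the frequency $0$
does not occur in the Fourier series of $U$. Hence there is a unique
$G\in W^{1,2}_{\loc}(\bC)$ with $2\db G=U$ and
$G(z+\gamma)=\chi(\gamma)G(z)$. By uniqueness, it satisfies
\begin{equation}\label{eq:G}
 G(z+\gamma)=\chi(\gamma)G(z),\qquad G(\omega z)=G(z),\qquad G^\sharp=G .
\end{equation}
Conversely, if $G\in W^{1,2}_{\loc}(\bC)$ satisfies \eqref{eq:G}, then
$2\db G$ is a potential, which is non-zero when $G$ is.

Suppose that $U$ is triangular. Then $G$ is holomorphic on $T_+$. By
Lemma~\ref{lem:phi}, the quotient $G/\vp$ is a function of $\zeta$ there.
Its order at $z_S$ is a multiple of $3$ and is at least $-1$, so it has
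no pole. Therefore
\begin{equation}\label{eq:symbol}
 G=\vp\,f(\zeta)\quad\text{on }T_+,\qquad
 f(\zeta)=\sum_{n=0}^\infty f_n\zeta^n .
\end{equation}
We call $f$ the \textit{symbol} of $U$. The coefficients $f_n$ are real
because $G^\sharp=G$. By the conformal invariance of the Dirichlet
integral,
\begin{equation}\label{eq:dir}
 \int_T|\partial G|^2=\pi\sum_{n=0}^\infty(3n+1)f_n^2 .
\end{equation}
Let $\mathcal D$ be the space of power series with real coefficients for
which this sum is finite.

\begin{prop}\label{prop:symbol}
$(\mathrm{i})$ A triangular potential $U$ with symbol $f$ satisfies
\begin{equation}\label{eq:norm}
 \int_{\bC/\Lambda}|U|^2\ge4\pi\sum_{n=0}^\infty(3n+1)f_n^2 .
\end{equation}
Every $f\in\mathcal D$ is the symbol of a triangular potential for which
equality holds.

$(\mathrm{ii})$ If $f\in\mathcal D$ is holomorphic near $\overline\bD$,
then it is the symbol of a non-zero smooth triangular potential.
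\end{prop}

\begin{proof}
By Parseval's identity, $\partial G$ and $\db G$ have the same $L^2$ norm
on $\bC/\Lambda$. So \eqref{eq:norm} follows from \eqref{eq:dir}, with
equality exactly when $G$ is antiholomorphic on $T_-$.

Given $f\in\mathcal D$, define $G$ on $T_+$ by \eqref{eq:symbol}, and put
$G(z):=G(\bar z)$ for $z\in T_-$. Since
$\vp(\bar z)=1/\overline{\vp(z)}$ equals $\vp(z)$ on every edge, the
traces of $G$ from the two sides agree. Hence
$G\in W^{1,2}_{\loc}(\bC)$. It satisfies \eqref{eq:G} and is
antiholomorphic on $T_-$, which proves (i).

For (ii), let $f\ne0$ be holomorphic in $|\zeta|<t^3$ with $t>1$. We take
$G:=\rho(|\vp|)\vp f(\zeta)$, where $\rho$ is real and smooth, equals $1$
on $[0,1]$ and has compact support in $[0,t)$. If $f=0$, we take
$G:=\rho(|\vp|)\vp$ with a non-zero real $\rho\in C_c^\infty((1,\infty))$.
\end{proof}

\section{Multiplicities $m_U(\alpha)$}\label{sec:mult}

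\subsection{An expression by Hankel operators}

For $f\in\mathcal D$, consider the Hankel matrices
\[
 \Gamma_f:=(f_{n+k})_{n,k\ge0},\qquad
 \wt\Gamma_f:=(f_{n+k+1})_{n,k\ge0},
\]
acting on the Taylor coefficients of functions in $H^2$. If $\Pi$ denotes
the projection onto the non-negative frequencies on the unit circle, then
\[
 \Gamma_fh=\Pi\bigl(f(\zeta)h(\bar\zeta)\bigr),\qquad
 \wt\Gamma_fh=\Pi\bigl(\bar\zeta f(\zeta)h(\bar\zeta)\bigr).
\]
Both operators are self-adjoint and Hilbert--Schmidt, and
\begin{equation}\label{eq:HS}
 \mathrm{Tr}\,\Gamma_f^2+2\,\mathrm{Tr}\,\wt\Gamma_f^2
 =\sum_{n=0}^\infty(3n+1)f_n^2 .
\end{equation}

\begin{thm}\label{thm:mult}
Let $U$ be a triangular potential with symbol $f$. Then, for all
$\alpha\in\bC$,
\begin{equation}\label{eq:mult}
 m_U(\alpha)=\dim\ker\bigl(1-\alpha^2\Gamma_f^2\bigr)
 +2\dim\ker\bigl(1-\alpha^2\wt\Gamma_f^2\bigr).
\end{equation}
In particular, $\cA(U)\subset\bR$.
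\end{thm}

We first reduce the system \eqref{eq:ker} to a scalar equation, using two
standard symmetries of the model (see \cite[\S3]{Zw}). For any potential
$U$, let $N(\alpha)$ be the space of $u\in\cW$ such that
\begin{equation}\label{eq:scalar}
 2\db u=\alpha U\check u,\qquad u(z+\gamma)=\overline{\chi(\gamma)}u(z).
\end{equation}
Let $N_j(\alpha)$ be its subspace defined by
$u(\omega z)=\omega^ju(z)$.

\begin{lem}\label{lem:scalar}
The vector $(u,\pm i\check u)$ satisfies \eqref{eq:ker} if and only if
$u\in N(\pm\alpha)$. Moreover,
\[
 m_U(\alpha)=\sum_{j=0}^2\bigl(\dim N_j(\alpha)+\dim N_j(-\alpha)\bigr).
\]
\end{lem}

\begin{proof}
The first assertion follows by substitution. The map
$(u_1,u_2)\mapsto(\check u_2,-\check u_1)$ preserves the solutions of
\eqref{eq:ker} and has square $-1$. Its eigenvectors are the vectors
$(u,\pm i\check u)$. Hence
$m_U(\alpha)=\dim N(\alpha)+\dim N(-\alpha)$. Since
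$U(\omega z)=\omega U(z)$, the rotation preserves $N(\alpha)$, and so
$N(\alpha)$ is the direct sum of the $N_j(\alpha)$.
\end{proof}

Theorem~\ref{thm:mult} is a consequence of this lemma and the next
proposition, whose proof occupies Subsection~\ref{ssec:proof}.

\begin{prop}\label{prop:iso}
Let $U$ be a triangular potential with symbol $f$. The relation
\begin{equation}\label{eq:uh}
 u=M_j\,h(\zeta)\quad\text{on }T_+
\end{equation}
defines an isomorphism $u\mapsto h$ from $N_j(\alpha)$ onto
$\ker(1+\alpha\Gamma_f)$ if $j=1$, and onto $\ker(1-\alpha\wt\Gamma_f)$
if $j=0,2$.
\end{prop}

From \eqref{eq:norm}, \eqref{eq:HS} and \eqref{eq:mult} we also obtain a
sum rule.

\begin{cor}\label{cor:sum}
For a triangular potential $U$ with symbol $f$, we have
\[
 \sum_{\alpha>0}\frac{m_U(\alpha)}{\alpha^2}
 =\sum_{n=0}^\infty(3n+1)f_n^2\le\frac1{4\pi}\int_{\bC/\Lambda}|U|^2 .
\]
\qed
\end{cor}

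\subsection{Proof of Proposition~\ref{prop:iso}}\label{ssec:proof}

Two lemmas on Hardy spaces are needed to control the solutions at the
edges and vertices.

\begin{lem}\label{lem:hardy}
$(\mathrm{i})$ If $u\in\cW$ is holomorphic on $T$, then
$u\circ\vp^{-1}\in H^{\infty-}$, and its radial limits agree almost
everywhere with the trace of $u$ on $\partial T$. In particular, the
symbol of a triangular potential belongs to $H^{\infty-}$.

$(\mathrm{ii})$ If $h\in H^{\infty-}$, then $h(\zeta)\in L^q(T)$ for
every $q<\infty$.
\end{lem}

\begin{proof}
Let $1<p<2$. Since $\vp'$ is bounded on $T$,
\[
 \int_\bD|(u\circ\vp^{-1})'|^p=\int_T|u'|^p|\vp'|^{2-p}<\infty .
\]
By the trace embedding, the $L^{p/(2-p)}$ norms of $u\circ\vp^{-1}$ on
the circles of radius $t\in[\frac12,1)$ are bounded, and the traces
depend continuously on $t\le1$. Letting $p\to2$, we get (i).

The Jacobian of $\vp^{-1}$ at $\xi\in\bD$ is $O(|1-\xi^3|^{-4/3})$, so it
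lies in $L^s(\bD)$ for $s<\frac32$. Hence (ii) follows from H\"older's
inequality.
\end{proof}

\begin{lem}\label{lem:reg}
Let $g\in\mathcal D$, $\beta\in\bC$ and $1<r<\infty$. If $h\in H^r$ and
$h=\beta\Gamma_gh$, then $h\in H^{\infty-}$.
\end{lem}

\begin{proof}
By Nehari's theorem (see \cite[Chapter~1]{P}), each $g_1\in\mathcal D$
equals $\Pi F$ for some $F$ with
$\|F\|_\infty=\|\Gamma_{g_1}\|_{H^2\to H^2}$. Then
$\Gamma_{g_1}h=\Pi(F(\zeta)h(\bar\zeta))$. Since $\Pi$ is bounded on
$L^q$, the norm of $\Gamma_{g_1}$ on $H^q$ is at most $C_q$ times its
Hilbert--Schmidt norm, for $1<q<\infty$.

Fix $q>r$. Write $g=g_0+g_1$, where $g_0$ is a Taylor polynomial of such
high degree that $\beta\Gamma_{g_1}$ has norm less than $1$ on both $H^r$
and $H^q$. Then
\[
 h=\sum_{n=0}^\infty(\beta\Gamma_{g_1})^n\,\beta\Gamma_{g_0}h
\]
in $H^r$. As $\Gamma_{g_0}h$ is a polynomial, the series converges in
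$H^q$ as well.
\end{proof}

Notice that the lemma also applies to $\wt\Gamma_f$, which is $\Gamma_g$
for $g=(f-f_0)/\zeta$.

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Put $F_1:=-f$ and $F_0=F_2:=\bar\zeta f$ on the unit circle. The kernel
in the statement consists of the $h\in H^2$ with
\begin{equation}\label{eq:eig}
 h=\alpha\,\Pi\bigl(F_j(\zeta)h(\bar\zeta)\bigr).
\end{equation}

Let $u\in N_j(\alpha)$. Since $U=0$ on $T_+$, the function $u$ is
holomorphic on $T_+$ and $\check u$ is holomorphic on $T_-$. Put
\begin{equation}\label{eq:w}
 w:=u-\alpha G\check u\in\cW .
\end{equation}
By \eqref{eq:scalar} we have $\db w=-\alpha G\,\db\check u$, so $w$ is
holomorphic on $T_-$. The functions $u$, $w$ and $M_j$ transform in the
same way under $\Lambda$ and under the rotation. Hence, by
Lemma~\ref{lem:phi}, there are meromorphic functions $h$ and $k$ on $\bD$
with
\begin{equation}\label{eq:hk}
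 u=M_j\,h(\zeta)\quad\text{on }T_+,\qquad
 w=M_j\,\zeta^{-1}k(\zeta^{-1})\quad\text{on }T_- .
\end{equation}
By Lemma~\ref{lem:M}~(ii), their only possible pole is $0$. Such a pole
would have order at least $3$ in the variable $z$, which the same lemma
excludes. So $h$ and $k$ are holomorphic.

Near the edges, $|M_j|$ is comparable to $|1-\zeta|^{j/3}$. The function
$(1-\zeta)^{-2/3}$ belongs to $H^s$ for $s<\frac32$. Applying
Lemma~\ref{lem:hardy}~(i) to $u$ and $\check w$, and then H\"older's
inequality, we find that $h,k\in H^{4/3}$. We now restrict \eqref{eq:w}
to the edges and divide by $M_j$. By \eqref{eq:symbol} and
\eqref{eq:ratio}, the result is
\begin{equation}\label{eq:jump}
 h(\zeta)-\alpha F_j(\zeta)h(\bar\zeta)=\bar\zeta\,k(\bar\zeta)
 \qquad(|\zeta|=1).
\end{equation}
The right-hand side has only negative frequencies, so \eqref{eq:eig}
holds. By Lemma~\ref{lem:reg}, $h\in H^2$. If $h=0$, then $\check u=0$ on
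$T_-$. In that case $u$ is entire and vanishes on $T_+$, so $u=0$. Thus
the map $u\mapsto h$ is well defined and injective.

Conversely, let $h\in H^2$ satisfy \eqref{eq:eig}. Then $h$ and $f$
belong to $H^{\infty-}$, and so \eqref{eq:jump} defines a function
$k\in H^{\infty-}$. Define $u$ on $T_+$ and $w$ on $T_-$ by
\eqref{eq:hk}. This determines $\check u$ on $T_-$, and there we put
$u:=w+\alpha G\check u$. By Lemma~\ref{lem:hardy}~(ii), $u\in L^q_{\loc}$
for all $q<\infty$. It has the required behaviour under $\Lambda$ and the
rotation, and it satisfies $2\db u=\alpha U\check u$ on $T_+\cup T_-$.

Consider the restrictions of $u$ to the curves $|\vp|=t$ near a compact
part of an open edge. They converge in $L^1$ as $t\uparrow1$ and as
$t\downarrow1$, because $h$ and $k$ are Hardy functions and
$G\in W^{1,2}_{\loc}$. The two limits agree by \eqref{eq:jump}. Green's
formula therefore shows that the equation holds on $\bC\setminus\Lambda$.
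It also holds at the points of $\Lambda$. Indeed $u\in L^4_{\loc}$, while
the gradient of a cut-off function at scale $\varepsilon$ has $L^{4/3}$
norm $O(\varepsilon^{1/2})$. Finally $\db u\in L^p_{\loc}$ for all $p<2$,
so $u\in\cW$ by elliptic regularity. Hence $u\in N_j(\alpha)$, and the
map is onto.
\end{proof}

\section{Magic sets $\cA(U)$}\label{sec:sets}

\subsection{The inverse problem}

For $f\in\mathcal D$ and $s>0$, put
\[
 e(s):=\dim\ker(\Gamma_f^2-s^2),\qquad
 \wt e(s):=\dim\ker(\wt\Gamma_f^2-s^2).
\]
Let $s_1>s_2>\cdots$ be the numbers $s>0$ with $e(s)+\wt e(s)>0$. We use
the following result of G\'erard and Grellier (\cite[Theorem~2 and
Chapter~3]{GG}). Their operators $H_f^2$ and $K_f^2$ are our $\Gamma_f^2$
and $\wt\Gamma_f^2$ when the coefficients of $f$ are real. In (ii) we
have chosen their Blaschke products to be $\Psi_r(\zeta)=\zeta^{d_r}$.

\begin{thm}[G\'erard--Grellier]\label{thm:GG}
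$(\mathrm{i})$ For $f\in\mathcal D$ there are integers $d_r\ge0$ such
that
\begin{equation}\label{eq:dims}
 \bigl(e(s_r),\wt e(s_r)\bigr)=
 \begin{cases}(d_r+1,\,d_r)&(r\text{ odd}),\\
 (d_r,\,d_r+1)&(r\text{ even}).\end{cases}
\end{equation}

$(\mathrm{ii})$ Every finite or infinite sequence $s_1>s_2>\cdots>0$,
together with integers $d_r\ge0$ such that
$\sum_r(d_r+1)s_r^2<\infty$, arises in this way from some
$f\in\mathcal D$. If the sequence has length $2q$, or length $2q-1$ and
we put $s_{2q}:=0$, then one can take
\begin{equation}\label{eq:GG}
 f(\zeta)=\sum_{a,b=1}^q\bigl(C(\zeta)^{-1}\bigr)_{ba}\,\zeta^{d_{2a-1}},
 \qquad
 C(\zeta)_{ab}:=
 \frac{s_{2a-1}-s_{2b}\,\zeta^{1+d_{2a-1}+d_{2b}}}{s_{2a-1}^2-s_{2b}^2},
\end{equation}
and the matrix $C(\zeta)$ is invertible for $|\zeta|\le1$. For an
infinite sequence, one can take the limit in $\mathcal D$ of these
functions as $q\to\infty$.
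\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} $(\mathrm{i})$ and
$(\mathrm{ii})$]
By Theorem~\ref{thm:mult} and \eqref{eq:dims}, a triangular potential
with symbol $f$ realizes the sequence
\begin{equation}\label{eq:dict}
 \alpha_r=\frac1{s_r},\qquad
 m_r=\begin{cases}3d_r+1&(r\text{ odd}),\\
 3d_r+2&(r\text{ even}).\end{cases}
\end{equation}
It is admissible by Corollary~\ref{cor:sum}.

Conversely, let an admissible sequence be given, and define $s_r$ and
$d_r$ by \eqref{eq:dict}. Since $d_r+1\le m_r$,
Theorem~\ref{thm:GG}~(ii) provides $f\in\mathcal D$ with these data. For
the empty sequence we take $f=0$. By Proposition~\ref{prop:symbol}~(i),
$f$ is the symbol of a triangular potential with equality in
\eqref{eq:norm}. Together with Corollary~\ref{cor:sum}, this proves (ii),
including \eqref{eq:min}. If the sequence is finite, then $f$ is rational
without poles on $\overline\bD$, and Proposition~\ref{prop:symbol}~(ii)
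gives (i).
\end{proof}

\begin{example}\label{ex:basic}
For any non-zero real $\rho\in C_c^\infty((1,\infty))$, the smooth
potential
\[
 U=2\db\bigl(\rho(|\vp|)\,\vp\bigr)
\]
has symbol $0$, and therefore no magic parameter. A triangular potential
with symbol $\zeta^d$ has $\cA(U)=\{\pm1\}$ and $m_U(1)=3d+1$. One with
symbol
\[
 f(\zeta)=\frac{3}{2-\zeta^{d+1}},
\]
which is \eqref{eq:GG} for $(s_1,s_2)=(2,1)$ and $(d_1,d_2)=(0,d)$, has
$\cA(U)=\{\pm\frac12,\pm1\}$, $m_U(\frac12)=1$ and $m_U(1)=3d+2$.
\end{example}

\begin{example}
Let $U$ be the triangular potential equal to the constant $2i$ on $-T$.
Then $G=i(z-z_S)$ on $T$ and $G=i(\bar z-z_S)$ on $-T$. The
Schwarz--Christoffel formula for $\vp^{-1}$ gives
\[
 f(\zeta)=\frac{\sqrt3\,\Gamma(\frac23)}{\Gamma(\frac13)^2}\,
 {}_2F_1\Bigl(\frac13,\frac23;\frac43;\zeta\Bigr).
\]
This function is not rational, so $\Gamma_f$ has infinite rank by
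Kronecker's theorem (see \cite[Chapter~1]{P}). Thus this piecewise
constant potential has infinitely many magic parameters, all of them
real, and
\[
 \sum_{\alpha>0}\frac{m_U(\alpha)}{\alpha^2}=\frac{\sqrt3}{4\pi}.
\]
\end{example}

\subsection{Sparse magic sets}

\begin{proof}[Proof of Theorem~\ref{thm:main} $(\mathrm{iii})$]
Choose $f_n>0$ decreasing so quickly that $f=\sum f_n\zeta^n$ is entire
and the tails $\delta_n:=\sum_{k\ge n}f_k$ satisfy
\[
 b(R)\ge6(n+1)\qquad(R\ge1/\delta_n,\ n\ge0).
\]
Let $U$ be a smooth triangular potential with symbol $f$. Since $f$ is
not rational, $\Gamma_f$ has infinite rank and $\cA(U)$ is infinite.

On the other hand, the Hankel operator of a monomial $\zeta^k$ has norm
$1$. Hence each of $\Gamma_f$ and $\wt\Gamma_f$ is within distance
$\delta_n$ of an operator of rank at most $n$. If $R<1/\delta_n$, each of
them therefore has at most $n$ singular values in $[1/R,\infty)$, and
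\eqref{eq:mult} gives $n_U(R)\le6n$. So $n_U(R)=0$ for $R<1/\delta_0$,
and $n_U(R)\le6(n+1)\le b(R)$ for $1/\delta_n\le R<1/\delta_{n+1}$.
\end{proof}

\section{Trigonometric potentials}\label{sec:trig}

An arbitrary perturbation will in general split a multiple magic
parameter. To retain the multiplicity $m$, we perturb in such a way that
one solution keeps a zero of order $m$. The passage from zeros to flat
bands goes back to \cite{TKV}, and is developed for higher multiplicities
in \cite{BHZ2}.

\subsection{A solution with a zero of high order}

Write $m=3d+j$ with $j\in\{1,2\}$. Following Example~\ref{ex:basic}, let
$f=P/Q$, where $(P,Q)=(\zeta^d,1)$ if $j=1$ and
$(P,Q)=(3,2-\zeta^{d+1})$ if $j=2$. Choose $t_0>1$ such that $Q$ has no
zero in $|\zeta|^2\le t_0$. Put
\[
 \beta(t):=\begin{cases}0&(t\le t_0),\\
 \exp\bigl(t-\frac1{t-t_0}\bigr)&(t>t_0),\end{cases}
 \qquad
 G_0:=\frac{\vp\,P(\zeta)\overline{Q(\zeta)}}
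 {|Q(\zeta)|^2+\beta(|\zeta|^2)} .
\]
The function $G_0$ is smooth on $\bC$, vanishes to infinite order at the
poles of $\vp$, and satisfies \eqref{eq:G}. It equals $\vp f(\zeta)$ on
the connected open set $\Omega:=\{z\,|\,|\zeta|^2<t_0\}$, which contains
$\overline{T_+}$. Hence $U_0:=2\db G_0$ is a smooth triangular potential
with symbol $f$. By Proposition~\ref{prop:iso} and \eqref{eq:dims},
\begin{equation}\label{eq:U0}
 m_{U_0}(1)=m,\qquad \dim N_j(1)+\dim N_j(-1)=d+1 .
\end{equation}
In this subsection the spaces $N_j$ refer to $U_0$.

\begin{lem}\label{lem:zero}
There are $\alpha\in\{1,-1\}$ and $u_0\in N_j(\alpha)$ with the following
properties: $u_0^\sharp=u_0$, the function $u_0$ is holomorphic near $0$
and vanishes there to order at least $m$, and $u_0\ne0$ almost
everywhere.
\end{lem}

\begin{proof}
Let $\epsilon=\pm1$ and $0\ne u\in N_j(\epsilon)$. Then $u$ is
holomorphic on $\Omega$, and it is not identically zero there by
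Proposition~\ref{prop:iso}. Each component of
$\bC\setminus\overline\Omega$ is a topological disc in $T_-$ around a
pole of $\vp$. On the punctured disc, $G_0$ is real analytic. It is not
holomorphic there, being non-zero and flat at the centre. By
\eqref{eq:w}, $u$ is real analytic on the punctured disc, and
$\db u=\epsilon(\db G_0)\check u$ is not identically zero. Hence $u\ne0$
almost everywhere.

Let $\nu(u)$ be the order of $u$ at $0$, so that
$\nu(u)\equiv j\pmod3$. If $u\in N_j(1)$ and $v\in N_j(-1)$, then
\eqref{eq:scalar} shows that
\[
 B:=u\check v+\check uv
\]
is entire and $\Lambda$-periodic, hence constant. Since
$B(\omega z)=\omega^{2j}B(z)$ and $j\ne0$, we have $B=0$. If $u$ and $v$
are non-zero, the leading term of $B$ at $0$ then shows that $\nu(u)$ and
$\nu(v)$ have opposite parity.

On each of the spaces $N_j(\pm1)$, the number of values taken by $\nu$
equals the dimension. By \eqref{eq:U0} and the previous paragraph, $\nu$
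takes $d+1$ distinct values in all. The largest of them is at least
$j+3d=m$. So, for a suitable sign $\alpha$, the elements of $N_j(\alpha)$
which vanish to order at least $m$ at $0$ form a non-zero space. This
space is preserved by the antilinear involution $u\mapsto u^\sharp$, and
thus contains a non-zero fixed vector.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (iv)}

Let $\alpha$ and $u_0$ be as in Lemma~\ref{lem:zero}. Let $\sigma$ be the
Weierstrass sigma function of $\Lambda$. It is odd and entire, and has
simple zeros exactly on $\Lambda$. Define the real Banach spaces
\begin{align*}
 X&:=\bigl\{u\in\sigma^mW^{1,4}_{\loc}\,\bigm|\,
 u(z+\gamma)=\overline{\chi(\gamma)}u(z),\
 u(\omega z)=\omega^ju(z),\ u^\sharp=u\bigr\},\\
 Y&:=\bigl\{y\in\sigma^mL^4_{\loc}\,\bigm|\,
 y(z+\gamma)=\overline{\chi(\gamma)}y(z),\
 y(\omega z)=\omega^{j+1}y(z),\ y^\sharp=-y\bigr\}.
\end{align*}
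Their norms are those of $u/\sigma^m$ and $y/\sigma^m$ on a fixed disc
containing the closure of a fundamental cell. Notice that $u_0\in X$. Let
$\mathcal V$ be the real Banach space of continuous potentials, and
consider the smooth map
\[
 \Phi:\mathcal V\times X\longrightarrow Y,\qquad
 \Phi(U,u):=2\db u-\alpha U\check u .
\]
We have $\Phi(U_0,u_0)=0$.

The operator $L:=\Phi(U_0,\cdot)$ is Fredholm. Indeed, after division by
$\sigma^m$, the operator $\db$ becomes the Cauchy--Riemann operator of a
holomorphic line bundle on $\bC/\Lambda$. It intertwines the actions of
the finite symmetry group whose fixed vectors form $X$ and $Y$, so it is
Fredholm from $X$ to $Y$. The other term of $L$ is compact.

We next show that $\mathcal V\check u_0$ is dense in $Y$. The zero set
$Z$ of $\check u_0$ is closed, has measure zero, contains $\Lambda$, and
is invariant under the symmetries. Hence the continuous $y\in Y$ which
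vanish near $Z$ are dense in $Y$. For such a $y$, the quotient
$W:=y/\check u_0$ is continuous. It is multiplied by
$\bar\chi^2=\chi$ under translations and by $\omega$ under the rotation,
and $W^\sharp=-W$. So $W\in\mathcal V$, as required.

The trigonometric polynomials in $\mathcal V$ are dense in $\mathcal V$,
as one sees by approximating uniformly and then averaging over the
symmetries. Since $LX$ is closed and of finite codimension, there is a
finite-dimensional space $\mathcal P\subset\mathcal V$ of trigonometric
polynomials with
\[
 LX+\mathcal P\check u_0=Y .
\]
In other words, the derivative of $(W,u)\mapsto\Phi(U_0+W,u)$ at
$(0,u_0)$ is a surjective Fredholm operator from $\mathcal P\times X$ to
$Y$. By the implicit function theorem, for every $U_1\in\mathcal V$ close
to $U_0$ there is $(W,u)\in\mathcal P\times X$ with
\[
 \Phi(U_1+W,u)=0,
\]
and $(W,u)\to(0,u_0)$ as $U_1\to U_0$. We take $U_1$ to be a
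trigonometric polynomial. Then $U:=U_1+W$ is a trigonometric polynomial
as close to $U_0$ as we wish, and $u\ne0$.

The elliptic functions $E$ for $\Lambda$ whose only poles are on
$\Lambda$ and have order at most $m$ form a space of dimension $m$. For
each of them, $E\sigma^m$ is entire. Hence $E\cdot(u,i\check u)$ belongs
to $W^{1,4}_{\loc}$, and it satisfies \eqref{eq:ker} by
Lemma~\ref{lem:scalar}. This gives $m_U(\alpha)\ge m$.

On the other hand, the dimension of the kernel of the Fredholm operator
$D(\alpha)$ is upper semicontinuous in $U\in\mathcal V$. So
$m_U(\alpha)\le m_{U_0}(\alpha)=m$ when $U$ is close enough to $U_0$.
Since $m_U(1)=m_U(-1)$ by Lemma~\ref{lem:scalar}, we conclude that
$m_U(1)=m$. \qed

\end{document}
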